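\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[A Short Proof of the Sharp Spectral Gap]{A Short Proof of the Sharp Spectral Gap on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hla}{\hat{\lambda}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the sharp spectral gap estimate of Jiang-Zhang for compact $RCD^*(K,N)$-spaces. The maximum of the gradient of an eigenfunction on each level set defines a weighted interval with the same curvature-dimension bound, the same eigenvalue and no larger diameter. This follows directly from the Bochner inequality, and it reduces the estimate to calculus in one variable.
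\end{abstract}
\maketitle

\section{Introduction}

The spectral gap of a compact metric measure space $(X,\sd,m)$ is the number
\[
\lambda_1(X):=\inf\Big\{\frac{\int_X({\rm Lip}\,h)^2\rd m}{\int_Xh^2\rd m}:\ 0\neq h\in Lip(X),\ \int_Xh\rd m=0\Big\},
\]
where ${\rm Lip}\,h(x):=\limsup_{y\to x}|h(y)-h(x)|/\sd(x,y)$. We are interested in its best lower bound in terms of curvature, dimension and diameter.

This bound is given by a one-dimensional model. For $K\in\bR$ and $N>1$, put $\kappa=K/(N-1)$ and
\[
c(x)=\begin{cases}
\cos(\sqrt{\kappa}\,x)&\text{if }K\gs0,\\
\cosh(\sqrt{-\kappa}\,x)&\text{if }K<0,
\end{cases}
\qquad T=-\frac{c'}{c},\qquad \rho=c^{N-1}.
\]
Let $d>0$, with $d\ls\pi/\sqrt\kappa$ if $K>0$ so that the model is defined. We write $\hla(K,N,d)$ for the first non-zero Neumann eigenvalue of $h''-(N-1)Th'$ on $(-\frac d2,\frac d2)$, that is,
\begin{equation}\label{eq:model}
\hla(K,N,d)=\inf\Big\{\frac{\int \rho\,h'^2}{\int \rho\,h^2}:\ 0\neq h\in Lip\big([-\tfrac d2,\tfrac d2]\big),\ \int\rho\,h=0\Big\}.
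\end{equation}
For $N=1$ there is no drift term, and $\hla(K,1,d)=\pi^2/d^2$.

On Riemannian manifolds, the estimates of Lichnerowicz \cite{Lich}, Li-Yau \cite{LY} and Zhong-Yang \cite{ZY} led to the following result.

\begin{thm}[Kr\"oger \cite{Kr}, Chen-Wang \cite{CW1,CW2}, Bakry-Qian \cite{BQ}, Andrews-Clutterbuck \cite{AC}]\label{thm:smooth}
If a compact $n$-dimensional Riemannian manifold $M$, with empty or convex boundary, has $Ric\gs K$ and diameter at most $d$, then $\lambda_1(M)\gs\hla(K,n,d)$.
\end{thm}

Qian-Zhang-Zhu \cite{QZZ} carried this estimate over to Alexandrov spaces. For metric measure spaces, lower Ricci bounds were defined by Sturm \cite{St1,St2} and Lott-Villani \cite{LV}, and their Riemannian version $RCD^*(K,N)$ was developed in \cite{AGS2,EKS,AMS}. The aim of this paper is a new proof of the main theorem of \cite{JZ}.\footnote{For $K<0$ we have $T(x)=-\sqrt{-\kappa}\tanh(\sqrt{-\kappa}\,x)$, as in \cite{AC}. The arXiv version of \cite{JZ} misprints $-\tanh$ as $\tan$.}

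\begin{thm}[Jiang-Zhang \cite{JZ}]\label{thm:main}
Let $K\in\bR$ and $1\ls N<\infty$. Every compact $RCD^*(K,N)$-space $(X,\sd,m)$ of diameter at most $d$ satisfies
\[
\lambda_1(X)\gs\hla(K,N,d).
\]
\end{thm}

We know of two earlier proofs. That of \cite{JZ} follows Kr\"oger and Bakry-Qian, and looks for a model eigenfunction with the same range as a given eigenfunction $f$. It needs a gradient comparison theorem, a second comparison theorem for $\max f$, and the analysis in \cite{BQ} of the models on non-symmetric intervals. Cavalletti-Mondino \cite{CM} prove a more general statement by decomposing $X$ into needles through $L^1$ optimal transport, in the manner of Klartag \cite{Kl}, and then appeal to a one-dimensional comparison. The proof of Theorem \ref{thm:smooth} in \cite{AC} is much shorter than either, but it differentiates the distance twice on $M\times M$.

Here we do not compare $f$ with any model. We consider its \emph{gradient profile}, which on a manifold is
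\[
\varphi(t)=\max_{\{f=t\}}|\nabla f|.
\]
In the coordinate $s=\int\mathrm dt/\varphi(t)$, the function $t=v(s)$ solves $v''-Hv'=-\lambda v$ with Neumann conditions, on an interval of length at most $d$, for some drift $H$. The Bochner inequality then says exactly that $H'\gs K+H^2/(N-1)$, which is the curvature-dimension condition in dimension one (Theorem \ref{thm:red}). On an interval, the argument of \cite{AC} is elementary and finishes the proof (Theorem \ref{thm:1d}). Beyond the definition of $RCD^*(K,N)$ and its first order calculus, we quote only the existence of a Lipschitz first eigenfunction. None of the comparison theorems above is used.

\begin{remark}
Several ingredients are borrowed. Lemma \ref{lem:weak} is due to Savar\'e \cite{Sav}. Lemma \ref{lem:q} is a form of Bakry's self-improvement trick, see \cite[Theorem 6]{BQ} and \cite{Sav}. On manifolds, the computation at a contact point in Lemma \ref{lem:touch} is the one behind the gradient comparison of \cite{Kr,BQ}; related barriers appear in Andrews-Xiong \cite{AX}. Differential inequalities for an extremal profile are familiar from isoperimetry, see Bavard-Pansu \cite{BP} and Ni-Wang \cite{NW}. Theorem \ref{thm:1d} is proved by the two-point method of \cite{AC}, in the elliptic form of Ni \cite{Ni} and Zhang-Wang \cite{ZW}. The step that we have not found in the literature is to use the gradient profile itself as the one-dimensional space.
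\end{remark}

\section{Preliminaries}

Throughout, $(X,\sd)$ is compact and $m$ is a finite Borel measure with full support. Integrals without a specified measure in this section, and all integrals over $X$, are taken with respect to $m$.

\subsection{The condition $RCD^*(K,N)$}

Suppose that the Cheeger energy \cite{AGS1} of $X$ is quadratic. It is then a strongly local Dirichlet form \cite{AGS2}. We denote its domain by $\bV$, its carr\'e du champ by $\Gamma$, its generator by $\Delta$ and its semigroup by $(P_t)_{t>0}$. The space $\bV\cap L^\infty$ is an algebra on which $\Gamma$ obeys the Leibniz and chain rules, and $\Gamma(h):=\Gamma(h,h)\ls({\rm Lip}\,h)^2$ for Lipschitz $h$. If $h\in D(\Delta)\cap Lip(X)$ and $\Psi\in C^2(\bR)$, then $\Psi(h)\in D(\Delta)$ and $\Delta\Psi(h)=\Psi'(h)\Delta h+\Psi''(h)\Gamma(h)$; see \cite[Section 2.2]{Sav}.

We adopt the same definition as \cite{JZ}. By \cite{EKS,AMS}, it agrees with the one given by optimal transport.

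\begin{defn}\label{def:RCD}
A compact length space $(X,\sd,m)$ with quadratic Cheeger energy is an \emph{$RCD^*(K,N)$-space} if the following hold.

(i) Each $h\in\bV$ with $\Gamma(h)\ls1$ a.e.\ coincides a.e.\ with a $1$-Lipschitz function.

(ii) For all $u\in D(\Delta)$ with $\Delta u\in\bV$, and all $0\ls\phi\in D(\Delta)\cap L^\infty$ with $\Delta\phi\in L^\infty$,
\begin{equation}\label{eq:BE}
\frac12\int_X\Gamma(u)\Delta\phi\gs\int_X\phi\,b_u,\qquad b_u:=\Gamma(u,\Delta u)+K\Gamma(u)+\frac{(\Delta u)^2}{N}.
\end{equation}
\end{defn}

Let $X$ be such a space, with more than one point. It is doubling and supports a Poincar\'e inequality \cite{St2,Ra}, so the embedding $\bV\subset L^2$ is compact \cite[Section 8]{HK}. Hence $-\Delta$ has a first non-zero eigenvalue $\lambda$, and $0<\lambda\ls\lambda_1(X)$ by the variational principle. For $t>0$, the operator $P_t$ maps $L^2$ into $L^\infty$ \cite{JLZ} and $L^\infty$ into $Lip(X)$ \cite[Theorem 6.5]{AGS2}, so eigenfunctions are Lipschitz. We fix a non-constant $f\in D(\Delta)\cap Lip(X)$ with
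\[
\Delta f=-\lambda f,\qquad\text{and set}\qquad G:=\Gamma(f)\in L^\infty.
\]

\subsection{The Bochner inequality for an eigenfunction}

The next lemma is contained in \cite[Lemma 3.2]{Sav} and its proof. We repeat the short argument.

\begin{lem}\label{lem:weak}
If $u\in D(\Delta)\cap Lip(X)$ and $\Delta u\in\bV\cap L^\infty$, then $\Gamma(u)\in\bV$ and
\begin{equation}\label{eq:weak}
-\frac12\int_X\Gamma(\Gamma(u),\zeta)\gs\int_X\zeta\,b_u\qquad\text{for all }0\ls\zeta\in\bV\cap L^\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $S_\eps=\int_0^\infty\theta(t)P_{\eps t}\rd t$, where $\theta\in C_c^\infty(0,\infty)$ is a probability density. These self-adjoint contractions commute with $\Delta$, converge strongly to the identity in $L^2$ and in $\bV$ as $\eps\to0$, and turn bounded non-negative functions into admissible functions $\phi$ for \eqref{eq:BE}. Note that $b_u\in L^2$. The choice $\phi=S_\eps^2\Gamma(u)$ gives
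\[
\int_X\Gamma\big(S_\eps\Gamma(u)\big)\ls2\|b_u\|_{L^2}\|\Gamma(u)\|_{L^2},
\]
so $\Gamma(u)\in\bV$ by lower semicontinuity of the energy. Now take $\phi=S_\eps\zeta$, integrate by parts and let $\eps\to0$.
\end{proof}

In particular $G\in\bV\cap L^\infty$.

\begin{lem}\label{lem:q}
For all $q\in\bR$ and all $0\ls\zeta\in\bV\cap L^\infty$,
\begin{equation}\label{eq:q}
-\frac12\int_X\Gamma(G,\zeta)\gs\int_X\zeta\Big((K-\lambda)G+\frac{(qG-\lambda f)^2}{N}-q^2G^2-q\Gamma(f,G)\Big).
\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{eq:weak} to $u=\int_0^fe^{qt}\rd t$, with the test function $e^{-2qf}\zeta$. We have $\Gamma(u)=e^{2qf}G$ and $\Delta u=e^{qf}(qG-\lambda f)\in\bV\cap L^\infty$. Therefore
\begin{align*}
e^{-2qf}b_u&=q^2G^2-q\lambda fG+q\Gamma(f,G)+(K-\lambda)G+\tfrac1N(qG-\lambda f)^2,\\
-\tfrac12\Gamma(e^{2qf}G,e^{-2qf}\zeta)&=-\tfrac12\Gamma(G,\zeta)+q\zeta\,\Gamma(f,G)-qG\,\Gamma(f,\zeta)+2q^2\zeta G^2.
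\end{align*}
It remains to substitute $\int_XG\,\Gamma(f,\zeta)=\int_X\zeta\big(\lambda fG-\Gamma(f,G)\big)$, which is the equation $\Delta f=-\lambda f$ tested against $G\zeta$.
\end{proof}

Since $\int_XG=\lambda\int_Xf^2$, the case $q=0$, $\zeta=1$ is the Lichnerowicz estimate
\begin{equation}\label{eq:lich}
(N-1)\lambda\gs NK.
\end{equation}

\section{Eigenvalue estimate for $RCD^*(K,N)$-spaces}

We assume $N>1$ until the proof of Theorem \ref{thm:main}. The following maximum principle takes the place of \cite[Proposition 3.1]{JZ}. The usual exponential test function proves it at once.

\begin{prop}\label{prop:max}
Let $F\in\bV\cap L^\infty$ with $\esssup F=0$. There are no constants $\eta,\delta,C>0$ such that
\[
-\int_X\Gamma(F,\zeta)\gs\int_X\zeta\big(\delta-C\sqrt{\Gamma(F)}\big)
\]
for all $0\ls\zeta\in\bV\cap L^\infty$ vanishing a.e.\ outside $\{F>-\eta\}$.
\end{prop}

\begin{proof}
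Otherwise take $\zeta=(e^{kF}-e^{-k\eta})^+$ with $k>C^2/(4\delta)$. Then $\int_X\zeta>0$ and $\Gamma(F,\zeta)\gs k\zeta\,\Gamma(F)$, so
\[
0\gs\int_X\zeta\big(k\Gamma(F)-C\sqrt{\Gamma(F)}+\delta\big)\gs\Big(\delta-\frac{C^2}{4k}\Big)\int_X\zeta>0.\qedhere
\]
\end{proof}

We define the \emph{gradient profile} of $f$ by
\[
\varphi(t):=\inf_{I\ni t}\big\|\sqrt G\big\|_{L^\infty(f^{-1}(I))},\qquad t\in\bR.
\]
Here $I$ runs over the open intervals with rational endpoints, and the norm over a null set is $0$. The function $\varphi$ is bounded and upper semicontinuous, and it vanishes outside the compact set $f(X)$. As there are only countably many $I$,
\begin{equation}\label{eq:prof}
G\ls\varphi(f)^2\qquad m\text{-a.e.}
\end{equation}
In particular $\varphi\not\equiv0$. For a positive function $\psi$ of $t$, we write
\[
B_\psi(t):=\psi'(t)+\frac{\lambda t}{\psi(t)}.
\]

\begin{lem}\label{lem:touch}
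Let $\psi$ be a polynomial with $\psi\gs\varphi$ near $t_0$ and $\psi(t_0)=\varphi(t_0)>0$. Then
\begin{equation}\label{eq:touch}
\psi B_\psi'\gs K+\frac{B_\psi^2}{N-1}\qquad\text{at }t_0.
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi$ is bounded, for large $M$ the polynomial $\Psi:=\psi^2+M(t-t_0)^4$ satisfies $\Psi\gs\varphi^2+(t-t_0)^4$ on $\bR$. Put $F:=G-\Psi(f)\in\bV\cap L^\infty$. By \eqref{eq:prof}, $F\ls-(f-t_0)^4$ a.e., and the definition of $\varphi(t_0)$ then gives $\esssup F=0$. Moreover, a.e.\ on $\{F>-\eta\}$,
\begin{equation}\label{eq:near}
|f-t_0|<\eta^{1/4}\qquad\text{and}\qquad|G-\Psi(f)|<\eta.
\end{equation}

Fix $q\in\bR$. We have $\Delta\Psi(f)=\Psi''(f)G-\lambda f\Psi'(f)$ and $\Gamma(f,G)=\Gamma(f,F)+\Psi'(f)G$. Thus \eqref{eq:q} becomes
\[
-\frac12\int_X\Gamma(F,\zeta)\gs\int_X\zeta\big(R(f,G)-q\Gamma(f,F)\big),
\]
where $R$ is the polynomial
\[
R(t,y):=(K-\lambda)y+\frac{(qy-\lambda t)^2}{N}-q^2y^2-q\Psi'(t)y-\frac{\Psi''(t)y-\lambda t\Psi'(t)}{2}.
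\]
If $R(t_0,\Psi(t_0))>0$, then by \eqref{eq:near} the function $R(f,G)$ has a positive lower bound on $\{F>-\eta\}$ for small $\eta$. Since $|\Gamma(f,F)|\ls\|G\|_{L^\infty}^{1/2}\sqrt{\Gamma(F)}$, this contradicts Proposition \ref{prop:max}. Hence $R(t_0,\Psi(t_0))\ls0$.

At $t_0$, the polynomials $\Psi$ and $\psi^2$ agree to second order, and
\begin{equation}\label{eq:expand}
\psi B_\psi'=\psi\psi''+\lambda-\frac{\lambda t_0}{\psi}\,\psi'.
\end{equation}
With $p:=q\psi(t_0)+\psi'(t_0)$, we obtain at $t_0$
\[
0\gs\frac{R(t_0,\psi^2)}{\psi^2}=K+\frac{(p-B_\psi)^2}{N}-p^2-\psi B_\psi'.
\]
Choosing $q$ so that $p=-B_\psi(t_0)/(N-1)$ gives \eqref{eq:touch}.
\end{proof}

We can now pass from $X$ to an interval.

\begin{thm}\label{thm:red}
Suppose that $X$ has diameter at most $d$. Then there are $\ell\in(0,d]$, a function $H\in BV_{\rm loc}(0,\ell)$, and a strictly increasing $v\in C^1[0,\ell]$ with $v'$ locally Lipschitz in $(0,\ell)$, such that
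\begin{gather}
v''-Hv'=-\lambda v\quad\text{a.e.},\qquad v'(0)=v'(\ell)=0,\label{eq:ode}\\
H'\gs K+\frac{H^2}{N-1}\quad\text{as measures on }(0,\ell).\label{eq:ric}
\end{gather}
\end{thm}

\begin{proof}
\emph{Step 1: $\varphi$ is continuous on $\bR$ and locally semiconvex on $\{\varphi>0\}$.}
Fix $\eps>0$. Let $\psi$ and $t_0$ be as in Lemma \ref{lem:touch}, with $\varphi(t_0)>\eps$. Put $\beta=\lambda t_0/\psi(t_0)$, so that $|\beta|\ls\lambda\|f\|_{L^\infty}/\eps$. By \eqref{eq:touch} and \eqref{eq:expand}, at $t_0$,
\[
\psi\psi''\gs K-\lambda+\beta(B_\psi-\beta)+\frac{B_\psi^2}{N-1}\gs K-\lambda-\frac{N+3}{4}\beta^2.
\]
Hence $\psi''(t_0)\gs-C_\eps$, with a constant $C_\eps>0$ independent of $\psi$ and $t_0$.

We claim that $\chi:=\max\{\varphi,\eps\}+C_\eps t^2$ is convex on $\bR$. If not, there are $t_1<t_2$ and an affine function $L$, equal to $\chi$ at $t_1$ and $t_2$, such that $\alpha:=\sup_{[t_1,t_2]}(\chi-L)>0$. By upper semicontinuity this supremum is attained at some $t_0\in(t_1,t_2)$. Then $\psi:=L+\alpha-C_\eps t^2$ touches $\max\{\varphi,\eps\}$ from above at $t_0$. It is concave and exceeds $\eps$ at $t_1$ and $t_2$, so $\psi(t_0)>\eps$, and therefore $\psi(t_0)=\varphi(t_0)$. But $\psi''=-2C_\eps$, a contradiction. Since finite convex functions on $\bR$ are continuous and $\eps$ is arbitrary, Step 1 follows.

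\emph{Step 2: the interval.}
Let $(a,b)$ be any component of $\{\varphi>0\}$. Then $a,b\in f(X)$ and $\varphi(a)=\varphi(b)=0$. Put $\sigma_\eps(t)=\int_a^t\mathrm d\tau/(\varphi(\tau)+\eps)$. By \eqref{eq:prof} we have $\Gamma(\sigma_\eps(f))\ls1$, so the continuous function $\sigma_\eps(f)$ is $1$-Lipschitz by Definition \ref{def:RCD}(i). Thus $\sigma_\eps(b)\ls d$. Letting $\eps\to0$, we get
\[
\ell:=\int_a^b\frac{\mathrm d\tau}{\varphi(\tau)}\ls d.
\]
Let $v:[0,\ell]\to[a,b]$ be the inverse of $t\mapsto\int_a^t\mathrm d\tau/\varphi(\tau)$, and let $H:=B_\varphi\circ v$, where $\varphi'$ means the right derivative. Then $v\in C^1[0,\ell]$ and $v'=\varphi(v)$. So $v'$ vanishes at both ends and is locally Lipschitz in $(0,\ell)$, with $v''=\varphi'(v)v'=Hv'-\lambda v$ a.e. This is \eqref{eq:ode}.

\emph{Step 3: the curvature.}
By Step 1, each of $\varphi'$, $B_\varphi$ and $H$ is locally the sum of a non-decreasing function and a Lipschitz function. In particular $\varphi'$ is differentiable at almost every $t_0\in(a,b)$, and at such a point $\varphi$ has a second order Taylor expansion. Apply Lemma \ref{lem:touch} to the Taylor polynomial plus $\eps(t-t_0)^2$, and let $\eps\to0$. This gives $\varphi B_\varphi'\gs K+B_\varphi^2/(N-1)$ a.e.\ in $(a,b)$. As $v$ is a $C^1$ diffeomorphism of $(0,\ell)$ onto $(a,b)$ with $v'=\varphi(v)$, the inequality \eqref{eq:ric} holds almost everywhere. The singular part of $H'$ is non-negative, so it holds as measures.
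\end{proof}

What is left is a statement about functions of one variable.

\begin{thm}\label{thm:1d}
Let $\lambda>0$, and let $\ell\ls d$, $H$ and $v$ have the properties listed in Theorem \ref{thm:red}. If $K>0$, assume that $d<\pi/\sqrt\kappa$. Then $\lambda\gs\hla(K,N,d)$.
\end{thm}

\begin{proof}
Suppose that $\lambda<\mu<\hla(K,N,d)$, and let $w$ solve
\[
w''-(N-1)Tw'=-\mu w\quad\text{on }[0,\tfrac d2],\qquad w(0)=\eps,\quad w'(0)=1.
\]
For $\eps=0$, the derivative $w'$ has no zero. Indeed, $w'(r_0)=0$ would imply $\int_0^{r_0}\rho\,w'^2=\mu\int_0^{r_0}\rho\,w^2$, and the odd extension of $w(\min\{\cdot,r_0\})$ would have quotient at most $\mu$ in \eqref{eq:model}. So we can fix a small $\eps>0$ for which $w>0$ and $w'>0$ on $[0,\frac d2]$.

Let $A>0$ be the smallest constant such that
\[
Z(x,y):=v(y)-v(x)-2A\,w\Big(\frac{y-x}{2}\Big)\ls0\qquad\text{for }0\ls x\ls y\ls\ell.
\]
Choose $(x,y)$ with $Z(x,y)=0$, and put $r=(y-x)/2$. Since $w(0)>0$, we have $x<y$. If $x=0$, then $\partial_xZ=Aw'(r)>0$; if $y=\ell$, then $\partial_yZ=-Aw'(r)<0$. Both are impossible at a maximum. Hence $0<x<y<\ell$ and
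\begin{equation}\label{eq:first}
v'(x)=v'(y)=Aw'(r),\qquad v(y)-v(x)=2Aw(r).
\end{equation}

Let $J(s)=c\big(s-\frac{x+y}2\big)$, so that $(N-1)J''=-KJ$. We integrate $(J^2H)'$ over $(x,y)$, use \eqref{eq:ric} and complete the square:
\begin{align*}
c(r)^2\big(H(y-)-H(x+)\big)&\gs\int_x^y\Big(KJ^2+\frac{J^2H^2}{N-1}+2JJ'H\Big)\rd s\\
&\gs\int_x^y\big(KJ^2-(N-1)J'^2\big)\rd s\\
&=-(N-1)\big[JJ'\big]_x^y=2(N-1)c(r)^2T(r).
\end{align*}
Thus $H(y-)-H(x+)\gs2(N-1)T(r)$.

The function $g(\tau):=Z(x+\tau,y-\tau)$ is $C^{1,1}$ near $0$, with $g\ls0$ and $g(0)=g'(0)=0$. Almost everywhere,
\[
g''(\tau)=v''(y-\tau)-v''(x+\tau)-2Aw''(r-\tau).
\]
By \eqref{eq:ode} and \eqref{eq:first}, this has an essential limit as $\tau\downarrow0$, equal to
\begin{align*}
Aw'(r)&\big(H(y-)-H(x+)\big)-2A\lambda w(r)-2Aw''(r)\\
&\gs2A\big((N-1)Tw'-w''-\lambda w\big)(r)=2A(\mu-\lambda)w(r)>0.
\end{align*}
So $g(\tau)>0$ for small $\tau>0$, a contradiction.
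\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is a point, then $\lambda_1(X)=+\infty$. Otherwise it suffices to show that the eigenvalue $\lambda$ of Section 2 is at least $\hla(K,N,d)$.

For $N>1$, this follows from Theorems \ref{thm:red} and \ref{thm:1d}, unless $K>0$ and $d=\pi/\sqrt\kappa$. In that case the function $h(x)=\sin(\sqrt\kappa\,x)$ has quotient $N\kappa$ in \eqref{eq:model}, and $\lambda\gs N\kappa$ by \eqref{eq:lich}.

For $N=1$, the inequality \eqref{eq:lich} forces $K\ls0$. By Definition \ref{def:RCD}, $X$ is an $RCD^*(K,N')$-space for every $N'>1$, so $\lambda\gs\hla(K,N',d)$. The weight of this model satisfies $1\ls\rho\ls\exp\big(d\sqrt{|K|(N'-1)}\big)$ on $[-\frac d2,\frac d2]$. Hence $\hla(K,N',d)\to\pi^2/d^2=\hla(K,1,d)$ as $N'\downarrow1$, which completes the proof.
\end{proof}

\end{document}
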